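\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Expl}[Lem]{Example}

\newcommand\ot{\otimes}
\newcommand\inv{^{-1}}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\A{\mathcal A}
\newcommand\C{\mathbb C}
\newcommand\kk{\Bbbk}
\newcommand\comm{\curlyvee}
\newcommand\cocomm{\curlywedge}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Tensor factorizations by convolution]{Tensor factorizations of Hopf algebras by convolution alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

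\begin{abstract}
We give short, self-contained proofs of three theorems of Keilberg and Schauenburg: the Krull-Remak-Schmidt theorem for Hopf algebras with chain conditions in a braided category, the description of the automorphisms of a tensor product, and the resulting formula for the automorphism group of the Drinfeld double of a finite group. The proofs are calculations in convolution monoids. They need no adjoint actions, coinvariants, Radford biproducts, or classification of morphisms between doubles.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the theory of direct products of finite groups carries over to tensor products of Hopf algebras. Keilberg and Schauenburg \cite{KS} established this for Hopf algebras with chain conditions in a braided abelian category. They showed that factorizations into indecomposables are unique, and described the automorphisms of a product of two Hopf algebras with no common factor. This led them to the automorphism group of the Drinfeld double of a finite group $C\times H$, where $C$ is abelian and $H$ has no nontrivial abelian direct factor:
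\[
\Aut(\D(C\times H))=\begin{pmatrix}\Aut(\D(C))&\Hom^c(\D(H),\D(C))\\ \Hom^c(\D(C),\D(H))&\Aut(\D(H))\end{pmatrix}.
\]
Here $\Hom^c$ denotes the morphisms that are central and cocentral. We reprove these three results in the same generality. They are Theorems 6.3, 8.1 and 9.9 of \cite{KS}, in the numbering of the arXiv version of October 2014, and Theorems \ref{KRS}, \ref{aut} and \ref{double} below.

The proofs in \cite{KS} are the only ones we know in this generality. They characterize the endomorphisms compatible with the adjoint action and coaction, invoke the braided version \cite{BD} of Radford's biproduct theorem \cite{Rad}, and prove that an endomorphism with trivial coinvariants is monic. The application to doubles also uses the classification of morphisms between doubles \cite{ABM,K}, and a comparison of such morphisms with morphisms between untwisted tensor products.

All of these steps can be dropped. In Section \ref{sec:comm} we show, by comparing three convolution products, when a convolution of morphisms is a Hopf algebra morphism. In Section \ref{sec:compl} this yields a criterion for recognizing tensor factors. That criterion gives Fitting's lemma in Section \ref{sec:fitting}, and is used again to match up factors in Section \ref{sec:KRS}. There an explicit inverse, a Schur complement, takes the place of coinvariants. Automorphisms are treated in Section \ref{sec:aut}. In Section \ref{sec:doubles} we deal with doubles by writing the identity of $\D(G)$ as a convolution of two projections.

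The overall plan, Fitting's lemma followed by an exchange of factors, is the classical one \cite{Fit} and is also that of \cite{KS}. Writing the product of morphisms as a noncommutative sum is classical too. Pareigis and R\"ohrl \cite{PR} worked with summable morphisms and complements to prove a Krull-Schmidt theorem for categorical products, which tensor products of Hopf algebras in general are not. Burciu \cite{Bur} treated products of simple semisimple Hopf algebras. From \cite{KS} we take the commutation relations and the idempotent used in Proposition \ref{factor}. Our ``complemented'' endomorphisms are their binormal ones, defined by one of the equivalent conditions in \cite[Lemma 3.2]{KS}; see also \cite{K}. The matrix argument of Section \ref{sec:aut} adapts theirs, which goes back to \cite{BCM}. No result of these papers is used in our proofs.

One point of interpretation should be stated plainly. The Krull-Remak-Schmidt theorem in \cite{KS} ends with two families of exchange isomorphisms, one built from injections and one from projections. We obtain each family for a suitable numbering of the factors, which is also what the argument in \cite{KS} provides. The wording there can be read as promising one numbering for both families. We prove this only when no abelian factor is repeated (Remark \ref{norepeat}). In general it would imply Gabow's exchange conjecture for vector spaces over finite prime fields, which to our knowledge is open (Remark \ref{gabow}).

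\section{Preliminaries and notation}

Let $\B$ be a strict abelian braided monoidal category with unit $I$, braiding $\tau$, and a tensor product that is exact in each variable. All Hopf algebras live in $\B$, with structure maps $\nabla,\eta,\Delta,\varepsilon,S$. A \emph{Hopf map} is a morphism of bialgebras; it automatically respects antipodes. Endomorphisms and automorphisms of Hopf algebras are understood to be Hopf maps.

By exactness, the image of a Hopf map is a Hopf subalgebra of the target and a quotient Hopf algebra of the source. A Hopf algebra satisfies \emph{both chain conditions} if its Hopf subalgebras and its quotient Hopf algebras satisfy the descending chain condition. Tensor factors inherit this property.

We write convolution additively, and never use the addition of $\B$ itself. Thus, for morphisms $f,g$ in $\B$ from a coalgebra to an algebra,
\[
f+g:=\nabla(f\ot g)\Delta,\qquad 0:=\eta\varepsilon ,
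\]
and $-f$ is the convolution inverse of $f$ if there is one. This sum is associative but \emph{not commutative}. A Hopf map $f$ has the inverse $-f=fS=Sf$. Identity morphisms are written $1$. The distributive laws
\[
a(f+g)=af+ag,\qquad (f+g)c=fc+gc
\]
hold when $a$ is an algebra morphism and $c$ a coalgebra morphism; such $a$ and $c$ also preserve $0$ and negatives. An endomorphism is \emph{nilpotent} if one of its composition powers is $0$. The word ``invertible'' refers to composition unless we say otherwise.

Two objects $V,W$ are \emph{unbraided} if $\tau_{V,W}\tau_{W,V}=1$. The tensor product of pairwise unbraided Hopf algebras $H_1,\dots,H_k$ is a Hopf algebra, whose factors can be grouped, and permuted by means of the braiding. Its injections $\iota_i$ and projections $\pi_i$ are Hopf maps with
\[
\pi_i\iota_i=1,\qquad \pi_i\iota_j=0\quad(i\ne j),\qquad \iota_1\pi_1+\dots+\iota_k\pi_k=1,
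\]
where the sum may be taken in any order. We write $H_{\le m}=H_1\ot\dots\ot H_m$, with injection $\iota_{\le m}$ and projection $\pi_{\le m}$, and similarly for other ranges of indices.

A Hopf algebra is \emph{trivial} if it is isomorphic to $I$, that is, if its identity equals $0$. A nontrivial Hopf algebra is \emph{indecomposable} if it is not a tensor product of two nontrivial ones. It is \emph{abelian} if it is commutative and cocommutative.

\section{Commutation and splitting}\label{sec:comm}

For morphisms $f,g$ into a common algebra, respectively out of a common coalgebra, write
\[
f\comm g\quad\text{if}\quad\nabla(f\ot g)\tau=\nabla(g\ot f),\qquad
f\cocomm g\quad\text{if}\quad\tau(f\ot g)\Delta=(g\ot f)\Delta .
\]
Naturality of $\tau$ gives
\begin{equation}\label{stable}
f\comm g\ \Rightarrow\ afx\comm agy,\qquad f\cocomm g\ \Rightarrow\ xfc\cocomm ygc
\end{equation}
for any algebra morphism $a$, any coalgebra morphism $c$, and \emph{arbitrary} morphisms $x,y$ in $\B$. In a tensor product Hopf algebra, $\iota_i\comm\iota_j$ and $\pi_i\cocomm\pi_j$ whenever $i\neq j$.

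\begin{Lem}\label{twothree}
Let $f\colon X\to H$ be a Hopf map and $g\colon X\to H$ a convolution invertible morphism in $\B$. Any two of the following statements imply the third:
\begin{enumerate}
\item $g$ is a Hopf map;
\item $f+g$ is a Hopf map;
\item $f\comm g$ and $f\cocomm g$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $x\colon X\to H$ put $x_1=x\ot\varepsilon$, $x_2=\varepsilon\ot x$ and $x_{12}=x\nabla$. Each of these operations is composition with a coalgebra morphism $X\ot X\to X$, and so preserves sums. We have $x_1+y_2=\nabla(x\ot y)$ and $x_2+y_1=\nabla(x\ot y)\tau$. In particular $x$ is multiplicative if and only if $x_{12}=x_1+x_2$, which holds for $x=f$. Consider
\[
P=f_1+f_2+g_{12},\qquad Q=f_1+f_2+g_1+g_2,\qquad R=f_1+g_1+f_2+g_2 .
\]
Cancelling convolution invertible terms, we see that $P=Q$ says that $g$ is multiplicative, $P=R$ says that $f+g$ is multiplicative, and $Q=R$ says that $f\comm g$. Any two of these equations imply the third. Moreover $(f+g)\eta=g\eta$, so $g$ is unital if and only if $f+g$ is. The dual argument takes care of $\Delta$, $\varepsilon$ and $\cocomm$.
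\end{proof}

\begin{Lem}\label{split}
Let $\iota\colon A\to H$, $\pi\colon H\to A$, $\iota'\colon A'\to H$ and $\pi'\colon H\to A'$ be Hopf maps with $\pi\iota=1$, $\pi'\iota'=1$ and $\iota\pi+\iota'\pi'=1$. Then $A$ and $A'$ are unbraided, and $\mu=\nabla(\iota\ot\iota')$ and $\delta=(\pi\ot\pi')\Delta$ are mutually inverse Hopf maps between $A\ot A'$ and $H$.
\end{Lem}
\begin{proof}
From $\pi\iota'=\pi(\iota\pi+\iota'\pi')\iota'=\pi\iota'+\pi\iota'$ we get $\pi\iota'=0$, and likewise $\pi'\iota=0$. Hence $\delta\iota=1\ot\eta$ and $\delta\iota'=\eta\ot1$. By the bialgebra axiom, $\delta$ is an algebra morphism and $\mu$ is a coalgebra morphism. Thus $\delta\mu=\nabla_{A\ot A'}(\delta\iota\ot\delta\iota')=1$, while $\mu\delta=1$ by hypothesis. So $\mu$ and $\delta$ each preserve both structures.

With $\tilde\mu=\nabla(\iota'\ot\iota)$ and $\tilde\delta=(\pi'\ot\pi)\Delta$, the same calculation gives $\tilde\delta\tilde\mu=1$, $\delta\tilde\mu=\tau_{A',A}$ and $\tilde\delta\mu=\tau_{A,A'}$. Therefore $\tau_{A,A'}\tau_{A',A}=\tilde\delta\mu\delta\tilde\mu=1$.
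\end{proof}

\section{Complemented endomorphisms}\label{sec:compl}

For an endomorphism $u$ of a Hopf algebra $H$ put $u^\perp=-u+1$, so that $u+u^\perp=1$. We call $u$ \emph{complemented} if $u^\perp$ is a Hopf map. By Lemma \ref{twothree},
\begin{equation}\label{crit}
u\text{ is complemented}\iff u\comm u^\perp\text{ and }u\cocomm u^\perp .
\end{equation}

\begin{Lem}\label{calc}
Let $u$ be a complemented endomorphism of $H$.
\begin{enumerate}
\item Let $e$ be any endomorphism of $H$. If $ue=u$, then $u^\perp e^\perp=e^\perp$. If $eu=u$, then $e^\perp u^\perp=e^\perp$.
\item All powers of $u$ are complemented. If $u$ is nilpotent, then $u^\perp$ is invertible.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) If $ue=u$, then $u^\perp e=-u+e$, so
\[
u^\perp e^\perp=-(u^\perp e)+u^\perp=(-e+u)+(-u+1)=e^\perp .
\]
The second statement is proved in the same way, starting from $eu^\perp=-u+e$.

(2) Put $w=u^{n-1}+\dots+u+1$. Since $u^\perp u^i=u^iu^\perp=-u^{i+1}+u^i$, telescoping gives $u^\perp w=wu^\perp=(u^n)^\perp$. By \eqref{stable}, the relations \eqref{crit} therefore pass from $u$ to $u^n$. If $u^n=0$, then $w$ is inverse to $u^\perp$.
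\end{proof}

The next statement is the heart of the matter. It needs no chain condition.

\begin{Prop}\label{factor}
Let $a\colon X\to H$ and $b\colon H\to X$ be Hopf maps such that $ba$ is invertible and $ab$ is complemented. Then $X$ is a tensor factor of $H$, with injection $a$. In particular, if $H$ is indecomposable and $X$ is nontrivial, then $a$ and $b$ are isomorphisms.
\end{Prop}
\begin{proof}
Put $u=ab$, $e=a(ba)\inv b$ and $g=a(ba)^{-2}b$. Then $ue=eu=u$, and so, using Lemma \ref{calc}(1),
\[
e=ug=gu,\qquad e^\perp=u^\perp e^\perp=e^\perp u^\perp .
\]
By \eqref{stable}, the relations \eqref{crit} pass from $u$ to $e$. Thus $e^\perp$ is a Hopf map. It is idempotent because $e$ is. Factoring it through its image gives Hopf maps with $e^\perp=\iota'\pi'$ and $\pi'\iota'=1$. Now apply Lemma \ref{split} with $\iota=a$ and $\pi=(ba)\inv b$.
\end{proof}

\section{Fitting's lemma}\label{sec:fitting}

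Let $u$ be an endomorphism of a Hopf algebra $H$ satisfying both chain conditions. The images and kernels of the powers of $u$ are constant from some $n\geq1$ on. Factor $u^n=ab$ through its image $X$, with $b$ epic and $a$ monic in $\B$. We call $X$ the \emph{stable image} of $u$. If it is trivial, then $u$ is nilpotent.

\begin{Prop}[Fitting's lemma]\label{fitting}
Let $H$, $u$ and $X$ be as above.
\begin{enumerate}
\item If $u$ is complemented, then $X$ is a tensor factor of $H$. If moreover $H$ is indecomposable, then $u$ is nilpotent or invertible.
\item If $u=yx$ for Hopf maps $x\colon H\to K$ and $y\colon K\to H$, and $xy$ is complemented, then $X$ is a tensor factor of $K$.
\end{enumerate}
\end{Prop}
\begin{proof}
For $j\ge0$, the morphism $a(bu^ja)b=u^{2n+j}$ has the same image and kernel as $ab$. So $bu^ja$ is epic and monic in the abelian category $\B$, hence invertible. For (1), apply Proposition \ref{factor} to $a$ and $b$; their composite $u^n$ is complemented by Lemma \ref{calc}(2). For (2), apply it to $xa$ and $by$, whose composites are $bua$ and $(xy)^{n+1}$.
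\end{proof}

\begin{Cor}\label{local}
Let $H$ be indecomposable and satisfy both chain conditions. Let $u_1,\dots,u_\ell$ be endomorphisms of $H$ such that every sum $u_j+\dots+u_\ell$ is a Hopf map. If $s=u_1+\dots+u_\ell$ is invertible, then so is some $u_j$.
\end{Cor}
\begin{proof}
The endomorphism $s\inv u_1$ has the complement $s\inv(u_2+\dots+u_\ell)$. If it is not invertible, then it is nilpotent, and $u_2+\dots+u_\ell$ is invertible by Lemma \ref{calc}(2). Conclude by induction on $\ell$.
\end{proof}

\section{Krull-Remak-Schmidt}\label{sec:KRS}

A Hopf algebra with both chain conditions is a finite tensor product of indecomposables, as one sees by considering a minimal Hopf subalgebra that is not. For uniqueness we need one more calculation.

\begin{Lem}\label{exchange}
Let $H\cong A\ot A'$ with injections $\iota,\iota'$ and projections $\pi,\pi'$, and let $H\cong B\ot B'$ with injections $q,q'$ and projections $p,p'$. If $a=p\iota$ is invertible, then so is $d=\pi'q'$, and
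\[
\nabla(\iota\ot q')\colon A\ot B'\to H,\qquad (p\ot\pi')\Delta\colon H\to B\ot A'
\]
are isomorphisms of Hopf algebras.
\end{Lem}
\begin{proof}
Put $e=\iota a\inv p$ and $r=e^\perp$. Since $(qp)e=qp$ and $e(\iota\pi)=\iota\pi$, Lemma \ref{calc}(1) gives $q'p'r=r=r\iota'\pi'$. Since $eq'=0$ and $\pi'e=0$, we also have $rq'=q'$ and $\pi'r=\pi'$. So $s=p'r\iota'$ satisfies
\[
sd=p'(r\iota'\pi')q'=p'rq'=1,\qquad ds=\pi'(q'p'r)\iota'=\pi'r\iota'=1 .
\]
Thus $d$ is invertible and $r=q'p'r\iota'\pi'=q'd\inv\pi'$. The equation $e+r=1$ now reads
\[
\iota(a\inv p)+q'(d\inv\pi')=1 .
\]
By Lemma \ref{split}, $\nabla(\iota\ot q')$ and $(a\inv p\ot d\inv\pi')\Delta$ are mutually inverse Hopf maps. Compose the latter with $a\ot d$.
\end{proof}

\begin{Thm}\label{KRS}
Let $H$ satisfy both chain conditions, and let
\[
H\cong H_1\ot\dots\ot H_k\cong G_1\ot\dots\ot G_\ell
\]
with all factors indecomposable. Denote the injections and projections by $\iota_i,\pi_i$ for $H_i$ and by $q_j,p_j$ for $G_j$. Then $k=\ell$, and the factors can be numbered so that $H_i\cong G_i$ for all $i$ and, for all $m$,
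\begin{equation}\label{inj}
\nabla^{(k-1)}(\iota_1\ot\dots\ot\iota_m\ot q_{m+1}\ot\dots\ot q_k)\colon H_{\le m}\ot G_{>m}\to H
\end{equation}
is an isomorphism of Hopf algebras. They can also be numbered so that $H_i\cong G_i$ for all $i$ and, for all $m$,
\begin{equation}\label{proj}
(\pi_1\ot\dots\ot\pi_m\ot p_{m+1}\ot\dots\ot p_k)\Delta^{(k-1)}\colon H\to H_{\le m}\ot G_{>m}
\end{equation}
is an isomorphism of Hopf algebras. The second numbering can be taken to be the reverse of the first.
\end{Thm}
\begin{proof}
We show by induction on $k$ that $k=\ell$ and that, after renumbering the $G_j$,
\begin{equation}\label{minors}
H_m\cong G_m\quad\text{and}\quad p_{\le m}\iota_{\le m}\text{ is invertible}\qquad(1\le m\le k).
\end{equation}
If $k=0$, then $H$ is trivial and $\ell=0$. Otherwise consider
\[
1_{H_k}=\pi_kq_1p_1\iota_k+\dots+\pi_kq_\ell p_\ell\iota_k .
\]
The sum of the terms from the $j$-th on is the Hopf map $\pi_kq_{\ge j}p_{\ge j}\iota_k$. By Corollary \ref{local} some term is invertible, and we renumber so that it is the last.

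Put $a=p_\ell\iota_k$ and $b=\pi_kq_\ell$. Then $ba$ is invertible, and $ab$ has the complement $p_\ell\iota_{<k}\pi_{<k}q_\ell$. By Proposition \ref{factor}, $a$ and $b$ are isomorphisms between $H_k$ and $G_\ell$. Lemma \ref{exchange}, with $A=G_\ell$ and $B=H_k$, shows that
\[
p_{<\ell}\,\iota_{<k}\colon H_{<k}\to G_{<\ell}
\]
is an isomorphism. It equips $H_{<k}$ with a second factorization, whose projections are the $p_j\iota_{<k}$ for $j<\ell$. The induction hypothesis gives $k=\ell$ and \eqref{minors} for $m<k$. For $m=k$ we have just seen that $H_k\cong G_k$, and $p_{\le k}\iota_{\le k}$ is a composite of isomorphisms.

Now apply Lemma \ref{exchange} with $A=H_{\le m}$ and $B=G_{\le m}$. Its first isomorphism is \eqref{inj}. Its second exhibits $p_1,\dots,p_m,\pi_{m+1},\dots,\pi_k$ as the projections of a tensor factorization of $H$. After reversing both numberings and permuting the factors, this is \eqref{proj} with $k-m$ in place of $m$.
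\end{proof}

\begin{Rem}\label{gabow}
Let $H$ be the group algebra of a $k$-dimensional vector space over a finite prime field. Two bases $(h_i)$ and $(g_j)$ give two factorizations into indecomposables. The map \eqref{inj} is bijective exactly when $h_1,\dots,h_m,g_{m+1},\dots,g_k$ is a basis. The map \eqref{proj} is bijective exactly when $g_1,\dots,g_m,h_{m+1},\dots,h_k$ is a basis. That one numbering achieves both for all $m$ is Gabow's conjecture \cite{Gab} for the matroids representable over that field; see \cite[\S1.1]{BZ} for its present status. The proof in \cite{KS} obtains \eqref{inj} by induction and \eqref{proj} by an analogous argument, and does not show that the two inductions make the same choices.
\end{Rem}

\section{Automorphisms of tensor products}\label{sec:aut}

Call a Hopf map $z\colon X\to Y$ \emph{central} if $z\comm1_Y$ and $z\cocomm1_X$, and write $\Hom^c(X,Y)$ for the set of these maps. Thus $X$ is abelian if and only if $1_X$ is central.

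\begin{Lem}\label{central}
Let $z\colon X\to Y$ be central.
\begin{enumerate}
\item If $f\colon X\to Y$ is a Hopf map, so are $z+f$ and $-z+f$. In particular, central endomorphisms are complemented.
\item If $\pi$ is the projection of a tensor product onto a factor $X$, and $\iota$ is the injection of a factor $Y$ into a tensor product, then $\iota z\pi$ is central.
\item If $X=Y$ satisfies both chain conditions, the stable image of $z$ is abelian.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) By \eqref{stable}, $z\comm g$ and $z\cocomm g$ for every $g\colon X\to Y$. Apply Lemma \ref{twothree} with $g=f$ and with $g=-z+f$.

(2) Let $\iota'$ be the injection of the complementary factor. By \eqref{stable}, $\iota z\pi\comm\iota$ and $\iota z\pi\comm\iota'$. Using these relations in turn gives $\iota z\pi\comm\nabla(\iota\ot\iota')$, and $\nabla(\iota\ot\iota')$ is invertible. The other condition is dual.

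(3) Write $z^n=ab$ as in Section \ref{sec:fitting}. The relation $z^n\comm z^n$ reads $a\nabla\tau(b\ot b)=a\nabla(b\ot b)$, and we may cancel $a$ and $b\ot b$. Cocommutativity is dual.
\end{proof}

Let $H$ and $K$ be unbraided. To an endomorphism $f$ of $H\ot K$ we attach the matrix of Hopf maps
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}\pi_Hf\iota_H&\pi_Hf\iota_K\\ \pi_Kf\iota_H&\pi_Kf\iota_K\end{pmatrix}.
\]
Inserting $1=\iota_H\pi_H+\iota_K\pi_K=\iota_K\pi_K+\iota_H\pi_H$ shows that the matrix determines $f$, and that composition is matrix multiplication, with the two summands of each entry in either order. Put
\[
\A=\begin{pmatrix}\Aut(H)&\Hom^c(K,H)\\ \Hom^c(H,K)&\Aut(K)\end{pmatrix}.
\]
By Lemma \ref{central}, every element of $\A$ is the matrix of an endomorphism, namely of $\iota_Hb\pi_K+\iota_Kc\pi_H+(a\ot d)$.

\begin{Thm}\label{aut}
Let $H$ and $K$ be unbraided and satisfy both chain conditions.
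\begin{enumerate}
\item $\A\subseteq\Aut(H\ot K)$ if and only if every common abelian tensor factor of $H$ and $K$ is trivial.
\item $\A=\Aut(H\ot K)$ if and only if every common tensor factor of $H$ and $K$ is trivial.
\end{enumerate}
\end{Thm}
\begin{proof}
Suppose first that $L$ is a nontrivial common factor, with injections $i\colon L\to H$ and $j\colon L\to K$ and corresponding projections $i^\circ,j^\circ$. The automorphism interchanging the two copies of $L$ has $ai=0$, so it is not in $\A$. If $L$ is abelian, then $\mat{1}{ij^\circ}{ji^\circ}{1}$ lies in $\A$ by Lemma \ref{central}(2). It is not invertible, because its composites with the distinct maps $\iota_Hi$ and $\iota_Kj$ both equal $\iota_Hi+\iota_Kj$. This proves both ``only if'' statements.

Next assume that all common abelian factors are trivial, and let $f\in\A$. After composing with $a\inv\ot d\inv$ we may assume that $f=z+1$ with $z=\iota_Hb\pi_K+\iota_Kc\pi_H$. By Lemma \ref{central}, $z$ and $-z$ are Hopf maps, and $f=(-z)^\perp$. The endomorphisms $bc$ and $cb$ are central. By Lemma \ref{central} and Proposition \ref{fitting}, the stable image of $bc$ is a common abelian factor, hence trivial. So $bc$, $cb$ and $z^2=bc\ot cb$ are nilpotent, and so is $-z=zS=Sz$. By Lemma \ref{calc}(2), $f$ is invertible.

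Finally assume that all common factors are trivial. Let $f=\mat abcd$ be an automorphism with inverse $\mat{a'}{b'}{c'}{d'}$. Then
\[
b'c+a'a=1_H,\qquad cb'+dd'=1_K ,
\]
so $b'c$ and $cb'$ are complemented. By Proposition \ref{fitting} they are nilpotent, and hence $a'a$ and $dd'$ are invertible. Interchanging $f$ and $f\inv$, we see that $aa'$ and $d'd$ are invertible too. Thus $a$ and $d$ are automorphisms. By \eqref{stable}, $\iota_K\comm\iota_H$ and $\pi_H\cocomm\pi_K$ imply $b\comm a$ and $b\cocomm d$, so $b$ is central. By symmetry so is $c$, and $f\in\A$.
\end{proof}

\begin{Rem}\label{norepeat}
In Theorem \ref{KRS}, suppose that the abelian $H_i$ are pairwise nonisomorphic. Then a numbering satisfying \eqref{minors} gives \eqref{proj} as well as \eqref{inj}.

To see this, use the notation of Lemma \ref{exchange} with $A=H_{\le m}$ and $B=G_{\le m}$, and put $x=p'\iota$ and $y=\pi q'$. The endomorphisms $yx$ and $xy$ have the complements $\pi qp\iota$ and $p'\iota'\pi'q'$. Since $\iota$ and $q'$ are the injections of a factorization, $q'\comm\iota$, and so $y\comm1_A$. Since $p'\cocomm p$ and $p\iota$ is invertible, $x\cocomm 1_A$. Thus $yx$ is central, and its stable image is a common abelian factor of $A$ and $B'\cong H_{>m}$. By Theorem \ref{KRS} and our assumption, this factor is trivial. So $yx$ is nilpotent, $(\pi q)(p\iota)$ is invertible, and therefore $\pi q$ is invertible. Lemma \ref{exchange} with the two factorizations interchanged now gives \eqref{proj}.
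\end{Rem}

\section{Application to doubles of groups}\label{sec:doubles}

Let $\B$ be the category of vector spaces over an arbitrary field $\kk$. For a finite group $G$ put $F=(\kk^G)^{\mathrm{cop}}$, so that $F^*=\kk[G^{\mathrm{op}}]$. The double $\D(G)$ is the coalgebra $F\ot\kk G$. It is spanned by the products $\phi g$ with $\phi\in F$ and $g\in G$, and its multiplication is determined by $(g\phi g\inv)(x)=\phi(g\inv xg)$.

The inclusions $i\colon F\to\D(G)$ and $j\colon\kk G\to\D(G)$ are Hopf maps, and so is the projection $\rho(\phi g)=\varepsilon(\phi)g$. The other projection $\sigma(\phi g)=\phi$ is a coalgebra morphism, and
\begin{equation}\label{id}
i\sigma+j\rho=1 .
\end{equation}
Although $\sigma$ need not be multiplicative, it is so on the center. Indeed, for $z$ in the center of $\D(G)$,
\begin{equation}\label{mult}
\sigma(\phi g\,z)=\sigma(\phi zg)=\phi\,\sigma(z)=\sigma(\phi g)\sigma(z).
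\end{equation}

\begin{Prop}\label{pure}
If $\D(G)$ has a nontrivial abelian tensor factor, then $G$ has a nontrivial abelian direct factor.
\end{Prop}
\begin{proof}
Choose an indecomposable abelian tensor factor $L$, with injection $\iota$ and projection $\pi$. Then $\iota(L)$ lies in the center of $\D(G)$, and $\pi^*(L^*)$ lies in the center of $\D(G)^*$. By \eqref{mult}, $\sigma\iota$ is a Hopf map. By \eqref{id},
\[
1_L=(\pi i)(\sigma\iota)+(\pi j)(\rho\iota),
\]
so one of the two terms is invertible by Corollary \ref{local}.

If it is the second, put $\Gamma=G$, $\alpha=\rho\iota$ and $\beta=\pi j$. If it is the first, put $\Gamma=G^{\mathrm{op}}\cong G$, $\alpha=i^*\pi^*$ and $\beta=(\sigma\iota)^*$. In both cases $\beta\alpha$ is invertible. The image of $\alpha$ lies in the center of $\kk\Gamma$, because $\rho$ and $i^*$ are surjective algebra morphisms. So $\alpha(\beta\alpha)\inv\beta$ is an idempotent endomorphism of $\kk\Gamma$ whose image is nontrivial and lies in the center. It restricts to a retraction of $\Gamma$ onto a nontrivial central subgroup, and $\Gamma$ is the direct product of this subgroup and the kernel.
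\end{proof}

\begin{Thm}\label{double}
Let $C$ be a finite abelian group and $H$ a finite group with no nontrivial abelian direct factor. Then, over any field,
\[
\Aut(\D(C\times H))=\begin{pmatrix}\Aut(\D(C))&\Hom^c(\D(H),\D(C))\\ \Hom^c(\D(C),\D(H))&\Aut(\D(H))\end{pmatrix}.
\]
\end{Thm}
\begin{proof}
We have $\D(C\times H)\cong\D(C)\ot\D(H)$, and $\D(C)$ is abelian. A common tensor factor of $\D(C)$ and $\D(H)$ is therefore abelian, and so trivial by Proposition \ref{pure}. Apply Theorem \ref{aut}(2).
\end{proof}

\begin{Expl}
Take $\kk=\C$, and write $\widehat H$ for the group of linear characters of $H$. Then $\D(C)$ is the group algebra of $\widehat C\times C\cong C^2$. Central maps $\D(C)\to\D(H)$ correspond to homomorphisms from $C^2$ to the group of central group-like elements of $\D(H)$, which is $\widehat H\times Z(H)$.

In the other direction, every Hopf map $\D(H)\to\D(C)$ is central. Its transpose has image spanned by algebra characters of $\D(H)$. These have the form $\phi h\mapsto\phi(x)\chi(h)$ with $x\in Z(H)$ and $\chi\in\widehat H$, and so they lie in the center of the algebra $\D(H)^*=\C[H^{\mathrm{op}}]\ot\C^H$. Theorem \ref{double} thus takes the form announced in the introduction of \cite{KS}:
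\[
\Aut(\D(C\times H))\cong\begin{pmatrix}\Aut(C^2)&\Hom(\D(H),\C[C^2])\\ \Hom(C^2,\widehat H\times Z(H))&\Aut(\D(H))\end{pmatrix}.
\]
\end{Expl}

\end{document}
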